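\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}[theorem]{Property}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The maximum diameter of a domination edge-critical graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is $k$-critical if it has domination number $k$ and the addition of any missing edge lowers the domination number. In 1994, Favaron, Sumner, and Wojcicka showed that the maximum diameter of a connected $k$-critical graph lies between $\lfloor 3k/2\rfloor-1$ and $2k-2$. The exact value has been known for $k\le 4$. We prove that it is $\lfloor (3k-1)/2\rfloor$ for every $k\ge 4$.
\end{abstract}
\maketitle

\section{Definitions and Notation}\label{sec1}

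All graphs are finite and simple. The set of neighbors of a vertex $v$ is written $N(v)$, and $N[v]=N(v)\cup\{v\}$. A set $D$ of vertices {\it dominates} a set $X$ if $D$ meets $N[x]$ for each $x\in X$. The {\it domination number} $\gamma(G)$ is the least cardinality of a set that dominates $V(G)$.

A graph $G$ is {\it $k$-critical} if $\gamma(G)=k$ and $\gamma(G+uv)<k$ for all distinct nonadjacent vertices $u$ and $v$. For a vertex $u$ of any graph $G$, a {\it $u$-set} is a set of $\gamma(G)-1$ vertices that dominates $V(G)\setminus\{u\}$. Such a set cannot dominate $u$, so it is disjoint from $N[u]$. We call $u$ a {\it critical vertex} if a $u$-set exists, or equivalently if $\gamma(G-u)<\gamma(G)$. A graph is {\it vertex-critical} if all of its vertices are critical.

Sumner and Blitch \cite{SB} introduced $k$-critical graphs in 1983, and among their first results was that a connected $3$-critical graph has diameter at most $3$. Favaron, Sumner, and Wojcicka \cite{FSW} took up the problem of finding the maximum diameter for general $k$. They proved the upper bound $2k-2$, constructed graphs of diameter $\lfloor 3k/2\rfloor-1$, and showed that their construction is optimal when $k=4$. To our knowledge, neither of their general bounds has been improved. We refer to \cite{SW} for a survey of these graphs. For vertex-critical graphs, Fulman, Hanson, and MacGillivray \cite{FHM} proved the sharp bound $2k-2$. The diameter has also been studied under other kinds of domination criticality in \cite{EGHM,F,GHHM}. We determine the maximum for $k$-critical graphs exactly.

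\begin{theorem}\label{main}
Let $k\ge 2$. The maximum diameter of a connected $k$-critical graph is $\lfloor (3k-1)/2\rfloor$ if $k\ne 3$, and it is $3$ if $k=3$. Among connected $k$-critical graphs that are also vertex-critical, the maximum diameter is $\lfloor 3k/2\rfloor-1$.
\end{theorem}

Thus the lower bound of \cite{FSW} is correct for every even $k$, and it is one too small for every odd $k\ge 5$. Criticality enters our arguments only through the next observation, which goes back to \cite{SB}.

\begin{observation}\label{basic}
Let $u$ and $v$ be distinct nonadjacent vertices of $G$. Then $\gamma(G+uv)<\gamma(G)$ if and only if some $u$-set contains $v$ or some $v$-set contains $u$.
\end{observation}

\begin{proof}
A set of either kind dominates $G+uv$. Conversely, suppose that $D$ dominates $G+uv$ and $|D|<\gamma(G)$. Since $D$ does not dominate $G$, it contains exactly one end of the new edge, say $v$, and it dominates $V(G)\setminus\{u\}$ in $G$. Then $D\cup\{u\}$ dominates $G$, so $|D|=\gamma(G)-1$.
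\end{proof}

A {\it layering} of $G$ of {\it length} $d$ is a partition of $V(G)$ into nonempty {\it layers} $V_0,\ldots,V_d$ such that no edge joins $V_i$ to $V_j$ when $|i-j|\ge 2$. A connected graph of diameter $d$ has a layering of length $d$, given by the distances from one end of a diametral path. The advantage of general layerings is that they may be reversed. We prove the following two theorems.

\begin{theorem}\label{upper}
If a connected $k$-critical graph $G$ has a layering of length $d$, then $3k\ge 2d+1$. If $G$ is also vertex-critical, then $3k\ge 2d+2$.
\end{theorem}

\begin{theorem}\label{lower}
\leavevmode
\begin{enumerate}
\item[(a)] For every $k\ge 2$ there is a connected graph that is $k$-critical and vertex-critical and has diameter at least $\lfloor 3k/2\rfloor-1$.
\item[(b)] For every odd $k\ge 5$ there is a connected $k$-critical graph of diameter at least $(3k-1)/2$.
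\end{enumerate}
\end{theorem}

Section \ref{sec2} records what we need from earlier work. Theorem \ref{upper} is proved in Section \ref{sec3}, and Theorem \ref{lower} in Section \ref{sec4}.

\section{Known Results}\label{sec2}

The only result that we use without proof is the following one, which accounts for the exception in Theorem \ref{main}.

\begin{theorem}\label{three}\cite{SB}
A connected $3$-critical graph has diameter at most $3$.
\end{theorem}

Cut vertices of $k$-critical graphs were studied by Paris, Sumner, and Wojcicka \cite{PSW}. We need one elementary fact about them. We do not claim it as new, but we prove it in the form in which it will be applied.

\begin{lemma}\label{cut}
Let $V_0,\ldots,V_d$ be a layering of a connected $k$-critical graph $G$. If $0<j<d$ and $V_j=\{r\}$, then $r$ is not critical.
\end{lemma}

\begin{proof}
Let $L=V_0\cup\cdots\cup V_{j-1}$ and $R=V_{j+1}\cup\cdots\cup V_d$. As $G$ is connected, $r$ has neighbors $u\in L$ and $v\in R$. By Observation \ref{basic} and symmetry, we may assume that some $u$-set $D$ contains $v$. Suppose that $D'$ is an $r$-set. Neither $D$ nor $D'$ contains $r$. Hence both
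\[(D'\cap L)\cup(D\cap R)\qquad\text{and}\qquad (D\cap L)\cup\{r\}\cup(D'\cap R)\]
dominate $G$. Their cardinalities sum to $2k-1$, which contradicts $\gamma(G)=k$.
\end{proof}

The technique of counting the vertices of a $u$-set layer by layer, and of exchanging parts of such sets, comes from the earlier work on diameters \cite{FSW,FHM}. It underlies Properties \ref{count} and \ref{splice} below.

\section{Proof of Theorem \ref{upper}}\label{sec3}

Throughout this section, $G$ is a connected $k$-critical graph with a layering $V_0,\ldots,V_d$. We write $V_{\le i}$ for the union of the layers of index at most $i$, and define $V_{\ge i}$ similarly. For $D\subseteq V(G)$, put
\[D[i]=|D\cap V_{\le i}|.\]
Let $\lambda_i$ be the least cardinality of a subset of $V(G)$ that dominates $V_{\le i}$. The sequence $(\lambda_i)$ is nondecreasing, with $\lambda_i=0$ for $i<0$ and $\lambda_i=k$ for $i\ge d$.

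A layer is {\it inert} if it contains no critical vertex. There will be three cases, according to whether there is no inert layer, an inert layer away from the ends, or an inert layer only near an end. We begin with three properties that are used repeatedly.

\begin{property}\label{inert}
Let $V_q$ be inert. Then $V_q$ is a clique. If $w\in V_q$ and $u\in V_j$ with $|j-q|\ge 2$, then $u$ is critical and some $u$-set contains $w$.
\end{property}

\begin{proof}
No $w$-set exists for any $w\in V_q$, so both assertions follow from Observation \ref{basic}.
\end{proof}

\begin{property}\label{count}
\leavevmode
\begin{enumerate}
\item[(a)] If $D$ is a $u$-set with $u\in V_{\ge i}$, then $D[i]\ge\lambda_{i-1}$.
\item[(b)] If $D$ is a $u$-set with $u\in V_{\le i+1}$, then $D[i]\le\lambda_{i+1}-1$.
\item[(c)] If $V_{i+1}$ or $V_{i+2}$ contains a critical vertex, then $\lambda_{i+2}\ge\lambda_i+1$.
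\end{enumerate}
\end{property}

\begin{proof}
In (a), the set $D\cap V_{\le i}$ dominates $V_{\le i-1}$. In (b), the set $D\cap V_{\ge i+1}$ dominates $V_{\ge i+2}$, so $k\le \lambda_{i+1}+(k-1-D[i])$. For (c), take a $u$-set $D$ with $u\in V_{i+1}\cup V_{i+2}$. Parts (a) and (b) give $\lambda_i\le D[i+1]\le\lambda_{i+2}-1$.
\end{proof}

\begin{property}\label{splice}
Suppose that $X$ dominates $V_{\le i}$, that $Y$ dominates $V_{\ge i+1}$, and that $|Y|=k-1$. If $Y\cap V_i\subseteq X$ and $X\cap V_{i+1}\subseteq Y$, then $X[i]>Y[i]$.
\end{property}

\begin{proof}
The set $(X\cap V_{\le i})\cup(Y\cap V_{\ge i+1})$ contains both $X\cap V_{\le i+1}$ and $Y\cap V_{\ge i}$, so it dominates $G$. Its cardinality is $X[i]+k-1-Y[i]$.
\end{proof}

Property \ref{count}(c) provides one vertex for every two layers. The first lemma improves this to two vertices for every three layers.

\begin{lemma}\label{growth}
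Let $0\le 3t\le d$. Suppose that no layer $V_j$ with $1\le j\le 3t$ and $j\not\equiv 2\pmod 3$ is inert. Then $\lambda_{3t-1}\ge 2t$, and
\[\lambda_{3t}\ge 2t+1\qquad\text{or}\qquad\lambda_{3t+1}\ge 2t+2.\]
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ holds because $\lambda_0\ge1$. Assume that the conclusion holds for $t$, that $3t+3\le d$, and that neither $V_{3t+1}$ nor $V_{3t+3}$ is inert.

If $\lambda_{3t+1}\ge 2t+2$, then $\lambda_{3t+2}\ge 2t+2$, and Property \ref{count}(c) gives $\lambda_{3t+3}\ge 2t+3$, as required. We may therefore assume that $\lambda_{3t}\ge 2t+1$. Then $\lambda_{3t+2}\ge 2t+2$ by Property \ref{count}(c). It remains to exclude the possibility that
\[\lambda_{3t+3}\le 2t+2\qquad\text{and}\qquad\lambda_{3t+4}\le 2t+3.\]

Suppose that both inequalities hold. If $D$ is a $u$-set with $u\in V_{3t+1}\cup V_{3t+3}$, then Property \ref{count} gives
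\[D[3t]\ge 2t,\qquad 2t+1\le D[3t+1]\le D[3t+2]\le 2t+1,\qquad D[3t+3]\le 2t+2.\]
Hence every such set satisfies
\begin{equation}\label{level}
D[3t+1]=D[3t+2]=2t+1.
\end{equation}
Moreover, it avoids $V_{3t+2}$ and has at most one vertex in each of $V_{3t+1}$ and $V_{3t+3}$.

Choose critical vertices $x\in V_{3t+1}$ and $y\in V_{3t+3}$, an $x$-set $D_x$, and a $y$-set $D_y$. Next choose $u\in V_{3t+1}$ and $v\in V_{3t+3}$ such that
\[D_x\cap V_{3t+1}\subseteq\{u\}\qquad\text{and}\qquad D_y\cap V_{3t+3}\subseteq\{v\}.\]
Since $u$ and $v$ are nonadjacent, Observation \ref{basic} leaves two possibilities. If some $v$-set $D$ contains $u$, then Property \ref{splice} with $X=D$ and $Y=D_x$ gives $D[3t+1]>D_x[3t+1]$. If some $u$-set $D$ contains $v$, then Property \ref{splice} with $X=D_y$ and $Y=D$ gives $D_y[3t+2]>D[3t+2]$. Each of these contradicts \eqref{level}.
\end{proof}

The second lemma gains one further vertex by using the connectedness of $G$.

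\begin{lemma}\label{descent}
Let $t\ge 0$ and $3t+2<d$, and suppose that every vertex of $V_{\le 3t+1}$ is critical. Then there is a vertex $r\in V_{3t+2}$ such that every $r$-set $D$ satisfies $D[3t+3]\ge 2t+2$.
\end{lemma}

\begin{proof}
Suppose not, and take the least $t$ for which the lemma fails. Then each $r\in V_{3t+2}$ has an $r$-set $D_r$ with $D_r[3t+3]\le 2t+1$. By Property \ref{count}(a) we have $\lambda_{3t+1}\le 2t+1$, so Lemma \ref{growth} gives
\begin{equation}\label{low}
\lambda_{3t-1}\ge 2t\qquad\text{and}\qquad\lambda_{3t}\ge 2t+1.
\end{equation}
It follows that $D_r[3t+1]=2t+1$ and that $D_r$ avoids $V_{3t+2}\cup V_{3t+3}$. Thus $X_r=D_r\cap V_{\le 3t+1}$ is a set of $2t+1$ vertices that dominates $V_{\le 3t+2}\setminus\{r\}$.

Fix $r_0\in V_{3t+2}$. By Lemma \ref{cut}, the layer $V_{3t+2}$ has a second vertex. This vertex is dominated by $X_{r_0}$, so we may fix $c\in X_{r_0}\cap V_{3t+1}$.

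\medskip
\noindent{\bf Claim.} {\it Let $D$ be a $u$-set with $u\in V_{\le 3t+1}$ and $D[3t+1]\ge 2t+1$. Then $D[3t+1]=2t+1$, the set $D$ avoids $V_{3t+2}$, and $D$ meets $V_{3t+1}\setminus\{c\}$.}
\medskip

To prove the claim, let $Y=D\cap V_{\ge 3t+2}$. This set dominates $V_{\ge 3t+3}$, and $|Y|\le k-2t-2$. Since $X_{r_0}\cup\{r_0\}\cup Y$ dominates $G$, equality holds, and so $D[3t+1]=2t+1$. If $Y$ contained a vertex $r\in V_{3t+2}$, then $X_r\cup Y$ would dominate $G$ with $k-1$ vertices. Finally, if $D\cap V_{3t+1}\subseteq\{c\}$, then Property \ref{splice} would give $2t+1=X_{r_0}[3t+1]>D[3t+1]$. The claim follows.

Let $D$ be a $v$-set with $v\in V_{3t+1}$. By \eqref{low} and Property \ref{count}(a), we have $D[3t]\ge 2t$ and $D[3t+1]\ge 2t+1$. The claim now shows that $D[3t]=2t$, that $D$ avoids $V_{3t+2}$, and that $D\cap V_{3t+1}$ consists of a single vertex different from $c$.

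We deduce that every $c$-set meets $V_{3t}$. Indeed, if a $c$-set avoids $V_{3t}$, then its one vertex $c'$ in $V_{3t+1}$ dominates $V_{3t+1}\setminus\{c\}$. The vertex $c'$ is critical, and by the previous paragraph a $c'$-set contains a vertex of $V_{3t+1}\setminus\{c\}\subseteq N[c']$. This is impossible.

Let $D$ be any $c$-set; one exists because $c$ is critical. Since $D[3t]=2t$ and $D$ meets $V_{3t}$, we have $t\ge 1$ and
\[\lambda_{3t-2}\le D[3t-1]\le 2t-1.\]
Lemma \ref{growth}, applied to $t-1$, therefore gives $\lambda_{3t-3}\ge 2t-1$, and hence $D[3t-2]\ge 2t-1$. Consequently no $c$-set meets $V_{3t-1}$.

Now let $s\in V_{3t-1}$. By Observation \ref{basic}, some $s$-set $D$ contains $c$. If $D[3t]\ge 2t$, then the claim applies to $D$. It gives $D[3t+1]=2t+1$ as well as a second vertex of $D$ in $V_{3t+1}$, and these statements are incompatible. Thus every $s\in V_{3t-1}$ has an $s$-set $D$ with $D[3t]\le 2t-1$. The lemma then fails for $t-1$, contrary to the choice of $t$.
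\end{proof}

\begin{lemma}\label{side}
Let $V_q$ be inert, where $q\ge 2$, and let $w\in V_q$. There are a vertex $u\in V_{q-2}$ and a $u$-set $D$ containing $w$ such that $3D[q-1]\ge 2q-4$.
\end{lemma}

\begin{proof}
By Property \ref{inert}, every vertex of $V_{\le q-2}$ is critical, and for each $u\in V_{q-2}$ we may fix a $u$-set $D_u$ containing $w$. Choose $t\ge 0$ with $q\in\{3t+2,3t+3,3t+4\}$. Lemma \ref{growth} applies to this $t$.
\begin{enumerate}
\item[Case 1] Let $q=3t+2$. Any $u\in V_{3t}$ satisfies $D_u[q-1]\ge D_u[3t]\ge\lambda_{3t-1}\ge 2t$.
\item[Case 2] Let $q=3t+3$, and take any $u\in V_{3t+1}$. The set $D_u\cap V_{\le 3t+2}$ dominates $V_{\le 3t+1}\setminus\{u\}$. Hence
\[D_u[q-1]\ge\max\{\lambda_{3t},\ \lambda_{3t+1}-1\}\ge 2t+1.\]
\item[Case 3] Let $q=3t+4$. Lemma \ref{descent} provides $u\in V_{3t+2}$ with $D_u[q-1]\ge 2t+2$.
\end{enumerate}
In each case $3D_u[q-1]\ge 2q-4$.
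\end{proof}

We can now treat the three cases of Theorem \ref{upper}.

\begin{theorem}\label{none}
If no layer is inert, then $3k\ge 2d+2$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{growth} with $t=\lfloor d/3\rfloor$. If $d=3t$, then $\lambda_{3t}=\lambda_{3t+1}=k$, so $k\ge 2t+1$. Suppose that $d\in\{3t+1,3t+2\}$. Since $V_d$ contains a critical vertex, $\lambda_{3t}\le\lambda_{d-1}\le k-1$. Also $\lambda_{3t+1}\le k$. Either alternative of the lemma now gives $k\ge 2t+2$.
\end{proof}

\begin{theorem}\label{middle}
If $V_q$ is inert for some $q$ with $2\le q\le d-2$, then $3k\ge 2d+1$.
\end{theorem}

\begin{proof}
Fix $w\in V_q$, and apply Lemma \ref{side} to the layering and to its reverse. We obtain a $u$-set $D$ with $u\in V_{q-2}$ and a $v$-set $D'$ with $v\in V_{q+2}$, both containing $w$, for which the numbers $\alpha=|D\cap V_{\le q-1}|$ and $\beta=|D'\cap V_{\ge q+1}|$ satisfy
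\[3\alpha\ge 2q-4\qquad\text{and}\qquad 3\beta\ge 2(d-q)-4.\]
The set $D'\cap V_{\le q}$ dominates $V_{\le q-1}$, and $D\cap V_{\ge q}$ dominates $V_{\ge q+1}$. Both sets contain $w$, which dominates the clique $V_q$. Their union therefore dominates $G$, and
\[k\le (k-1-\beta)+(k-1-\alpha)-1.\]
Hence $3k\ge 3\alpha+3\beta+9\ge 2d+1$.
\end{proof}

\begin{theorem}\label{end}
If some layer is inert, but no layer $V_q$ with $2\le q\le d-2$ is inert, then $3k\ge 2d+1$.
\end{theorem}

\begin{proof}
The statement is trivial for $d\le 1$. Suppose that $d\in\{2,3\}$, and take $u\in V_0$ and $v\in V_d$. After reversing the layering if necessary, some $u$-set contains $v$, so $k\ge 2$. If $d=3$, then this set needs another vertex to dominate $V_1$, so $k\ge 3$.

Let $d\ge 4$. By reversal, we may assume that $V_q$ is inert for some $q\in\{d-1,d\}$, and we take $q=d$ if possible. The set $D$ of Lemma \ref{side} contains a vertex of $V_q$, so $k-1\ge D[q-1]+1$. Thus $3k\ge 2q+2$, and we are done if $q=d$.

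If $q=d-1$, then $3k\ge 2d$, and equality requires $d=3t$ for some $t$. The layer $V_d$ is not inert by the choice of $q$, the layer $V_{d-2}$ is not inert by hypothesis, and no earlier layer is inert by Property \ref{inert}. The only inert layer thus has index $3t-1\equiv 2\pmod 3$. Lemma \ref{growth} applies and gives $k\ge 2t+1$, so equality does not hold.
\end{proof}

These three theorems cover all layerings, and a vertex-critical graph has no inert layer. This proves Theorem \ref{upper}.

\section{Proof of Theorem \ref{lower}}\label{sec4}

To construct $k$-critical graphs of large diameter, it is enough to control the missing edges that would shorten distances from one vertex.

\begin{definition}
Let $o$ be a vertex of a connected graph $G$. Two vertices form a {\it long pair} if their distances from $o$ differ by at least $2$. We call $(G,o)$ {\it taut} if every vertex of $N[o]$ is critical and $\gamma(G+uv)<\gamma(G)$ for every long pair $u,v$. The {\it depth} of $(G,o)$ is the largest distance from $o$ to a vertex of $G$.
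\end{definition}

\begin{observation}\label{saturate}
If $(G,o)$ is taut of depth $d$ and $\gamma(G)=k$, then $G$ is a spanning subgraph of a $k$-critical graph $H$ of diameter at least $d$. If $G$ is vertex-critical, then so is $H$.
\end{observation}

\begin{proof}
Let $H$ be an edge-maximal graph on $V(G)$ that contains $G$ and has domination number $k$. Then $H$ is $k$-critical. No long pair is an edge of $H$, so the distances from $o$ are the same in $H$ as in $G$. Every $u$-set of $G$ is a $u$-set of $H$.
\end{proof}

Given $(G,o)$, put $W=V(G)\setminus\{o\}$. We form a graph $G^+$ from $G-o$ by adding a vertex $o^+$ and three sets
\[F=\{e,f\},\qquad A=\{a_1,a_2,a_3\},\qquad B=\{b_1,b_2,b_3\}.\]
Join $e$ and $f$ to $o^+$ and to all of $A$. Add all edges within $A\cup B$ other than $a_1b_1$, $a_2b_2$, and $a_3b_3$. Join every vertex of $B$ to every vertex of $N_G(o)$. The first four distance layers from $o^+$ are $\{o^+\}$, $F$, $A$, and $B$. Each vertex of $W$ is three steps farther from $o^+$ than it was from $o$, so the depth increases by $3$.

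\begin{lemma}\label{extend}
If $(G,o)$ is taut and $\gamma(G)=k$, then $(G^+,o^+)$ is taut and $\gamma(G^+)=k+2$. If $G$ is also vertex-critical, then so is $G^+$.
\end{lemma}

\begin{proof}
Suppose that $S$ dominates $G^+$ and $|S|\le k+1$, and let $T=S\setminus W$. The set $(S\cap W)\cup\{o\}$ dominates $G$. The set $T$ dominates $\{o^+\}\cup F\cup A$, which no single vertex does. Hence $|S\cap W|=k-1$ and $|T|=2$. One vertex of $T$ lies in $\{o^+\}\cup F$. The other is not some $b_i$, since $T$ would then fail to dominate either $a_i$ or a vertex of $F$. Thus $T$ avoids $B$. As $T$ has at most one vertex in $A$, it does not dominate $B$. It follows that $S\cap W$ dominates $W$ and contains a vertex of $N_G(o)$, so it dominates $G$. This contradiction shows that $\gamma(G^+)\ge k+2$.

For $D\subseteq V(G)$, let $D^*$ be obtained from $D$ by replacing $o$, if it is present, with $b_1$. Every vertex of $W$ dominated by $D$ in $G$ is dominated by $D^*$ in $G^+$. If $D$ dominates $o$, then $D^*$ dominates $B$.

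Each $v\in B\cup W$ lies in a set $Q_v\subseteq B\cup W$ of $k$ vertices that dominates $B\cup W$. For $v\in B\cup N_G(o)$, add $v$ to an $o$-set of $G$. Any other $v$ forms a long pair with $o$, so in $G$ it is critical or lies in an $o$-set. Either way, $v$ lies in a dominating set $D$ of $G$ with $|D|=k$, and we take $Q_v=D^*$.

Let $i\in\{1,2,3\}$ and $v\in B\cup W$. Each of the following sets has $k+1$ vertices.
\begin{enumerate}
\item[(i)] The set $\{a_i\}\cup Q_v$ dominates every vertex but $o^+$.
\item[(ii)] The set $\{f\}\cup Q_v$ dominates every vertex but $e$, and $\{e\}\cup Q_v$ dominates every vertex but $f$.
\item[(iii)] If $P$ is an $o$-set of $G$, then $\{o^+,b_i\}\cup P$ dominates every vertex but $a_i$, and $\{o^+,a_i\}\cup P$ dominates every vertex but $b_i$.
\item[(iv)] If $u\in W$ and $D$ is a $u$-set of $G$, then $\{o^+,a_i\}\cup D^*$ dominates every vertex but $u$.
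\end{enumerate}
Therefore $\gamma(G^+)=k+2$, all new vertices are critical, and every vertex of $W$ that is critical in $G$ remains critical.

We check the long pairs by means of Observation \ref{basic}. Those meeting $\{o^+\}\cup F$ are covered by (i) and (ii), and those contained in $W$ are covered by (iv). Any remaining long pair consists of some $a_i$ and some $v\in W$. If $v$ is critical in $G$, then (iv) gives a $v$-set containing $a_i$. Otherwise $v\notin N_G[o]$, so $o,v$ is a long pair of $G$ and some $o$-set of $G$ contains $v$. In this case (iii) gives an $a_i$-set containing $v$.
\end{proof}

For odd $k$ we need a special starting graph. Let $M$ be the graph of Figure \ref{fig}, whose distance layers from $o$ are
\[\{o\},\quad F=\{e,f\},\quad A=\{a_1,a_2,a_3\},\quad B=\{b_1,b_2,b_3\},\]
\[C=\{c_0,c_1,c_2,c_3\},\quad\{x\},\quad\{y\},\quad\{z\}.\]
As before, $e$ and $f$ are joined to $o$ and to all of $A$, and $A\cup B$ spans all edges other than the three edges $a_ib_i$. The vertex $c_0$ is joined to all of $B$. The vertices $c_1,c_2,c_3$ form a triangle, and $c_i$ is joined to $b_i$ for $i\in\{1,2,3\}$. Finally, $x$ is joined to all of $C$, and $xy$ and $yz$ are edges.

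\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\node[v,label=left:$o$] (o) at (0,0) {};
\node[v,label=above:$e$] (e) at (1.2,.5) {};
\node[v,label=below:$f$] (f) at (1.2,-.5) {};
\node[v,label=above:$a_1$] (a1) at (2.6,1.2) {};
\node[v,label=right:$a_2$] (a2) at (3,0) {};
\node[v,label=below:$a_3$] (a3) at (2.6,-1.2) {};
\node[v,label=above:$b_1$] (b1) at (5.6,1.2) {};
\node[v,label=left:$b_2$] (b2) at (5.2,0) {};
\node[v,label=below:$b_3$] (b3) at (5.6,-1.2) {};
\node[v,label=above:$c_1$] (c1) at (7.6,1.2) {};
\node[v,label=above left:$c_2$] (c2) at (7.2,0) {};
\node[v,label=below:$c_3$] (c3) at (7.6,-1.2) {};
\node[v,label=below:$c_0$] (c0) at (7.6,-2.3) {};
\node[v,label=above:$x$] (x) at (9,-.4) {};
\node[v,label=above:$y$] (y) at (9.9,-.4) {};
\node[v,label=above:$z$] (z) at (10.8,-.4) {};
\draw (e)--(o) (o)--(f) (x)--(y) (y)--(z) (c0)--(x);
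\foreach \i in {1,2,3}
  \draw (e)--(a\i) (f)--(a\i) (b\i)--(c\i) (b\i)--(c0) (c\i)--(x);
\draw (a1)--(a2) (a2)--(a3) (a3)--(a1);
\draw (b1)--(b2) (b2)--(b3) (b3)--(b1);
\draw (c1)--(c2) (c2)--(c3) (c3)--(c1);
\draw (a1)--(b2) (a1)--(b3) (a2)--(b1) (a2)--(b3) (a3)--(b1) (a3)--(b2);
\end{tikzpicture}
\caption{The graph $M$, with domination number $5$ and depth $7$}
\label{fig}
\end{figure}

\begin{lemma}\label{seed}
The pair $(M,o)$ is taut of depth $7$, and $\gamma(M)=5$.
\end{lemma}

\begin{proof}
Suppose that a set of at most four vertices dominates $M$. It contains a vertex $s\in\{o\}\cup F$ and a vertex of $\{y,z\}$. The set $T$ of its remaining vertices dominates $B\cup C$, and $|T|\le 2$. If $T$ meets $\{o\}\cup F\cup A$, then its other vertex must dominate all of $C$ and so is $x$. But then $T$ does not dominate $B$. Hence $T$ avoids $\{o\}\cup F\cup A$. Since both $e$ and $f$ are dominated, $s=o$. Since $A$ is dominated, $T$ consists of two vertices of $B$. One of $c_1,c_2,c_3$ is then undominated. Thus $\gamma(M)\ge 5$.

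In each row of the following table, every listed set has four vertices and dominates $V(M)\setminus\{u\}$. The indices $i$ and $j$ range independently over $\{1,2,3\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
u & u\text{-sets}\\ \hline
o & \{a_1,a_2,x,y\}\\
e & \{f,b_i,c_j,y\},\quad \{f,c_0,c_1,y\},\quad \{f,b_1,x,z\}\\
f & \{e,b_i,c_j,y\},\quad \{e,c_0,c_1,y\},\quad \{e,b_1,x,z\}\\
a_i & \{o,b_i,c_j,y\},\quad \{o,b_i,x,y\}\\
b_i & \{o,a_i,x,y\}\\
c_0 & \{o,a_i,c_i,y\}\\
c_i & \{o,y\}\cup(B\setminus\{b_i\})\\
z & \{o,a_i,b_j,x\},\quad \{o,a_i,c_i,x\},\quad \{o,a_1,c_0,x\}
\end{array}
\]
In particular $\gamma(M)=5$, and $o$, $e$, and $f$ are critical.

It remains to apply Observation \ref{basic} to the long pairs. The vertex $o$ lies in a $u$-set for every $u\in A\cup B\cup C\cup\{z\}$, and $x$ and $y$ lie in an $o$-set. Every vertex of $B\cup C\cup\{x,y,z\}$ lies in an $e$-set and in an $f$-set. Each of $c_1,c_2,c_3,x,y$ lies in an $a_i$-set, and $a_i$ lies in a $c_0$-set. Both $x$ and $y$ lie in a $b_i$-set, and $y$ lies in a $u$-set for every $u\in C$. Lastly, every vertex of $A\cup B\cup C\cup\{x\}$ lies in a $z$-set. This accounts for all long pairs.
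\end{proof}

The graphs $K_1$ and $C_4$ are vertex-critical, and they are taut for any choice of $o$. Indeed, the empty set is an $o$-set of $K_1$, and in $C_4$ the vertex opposite $u$ forms a $u$-set. Applying Lemma \ref{extend} $s$ times to $K_1$, $C_4$, and $M$ gives taut pairs whose domination numbers and depths are, respectively,
\[(2s+1,\ 3s),\qquad (2s+2,\ 3s+2),\qquad (2s+5,\ 3s+7).\]
The graphs in the first two families are vertex-critical. By Observation \ref{saturate}, these two families prove Theorem \ref{lower}(a), and the third proves Theorem \ref{lower}(b). For $k$-critical graphs, the diameters in (a) are those already attained in \cite{FSW}.

Theorems \ref{upper} and \ref{three} give the upper bounds in Theorem \ref{main}. The general bound is attained by Theorem \ref{lower}(a) when $k$ is even or $k=3$, and by Theorem \ref{lower}(b) when $k\ge 5$ is odd. The bound for vertex-critical graphs is attained for every $k$ by Theorem \ref{lower}(a). This completes the proof of Theorem \ref{main}.

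\end{document}
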